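\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\e{\mathrm{e}}\def\d{\,\mathrm{d}}
\def\cX{\mathcal{X}}\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}\def\cM{\mathcal{M}}\def\cU{\mathcal{U}}\def\cE{\mathcal{E}}
\def\bx{\mathbf{x}}\def\by{\mathbf{y}}\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}
\def\tr{\operatorname{tr}}\def\eps{\varepsilon}

\title{Global Center Manifolds and Bifurcations\\ under Space-Time White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete bifurcation diagram of a scalar reaction-diffusion equation on an interval with linear multiplicative space-time white noise. Each time a Lyapunov exponent of the trivial solution becomes positive, exactly two random equilibria branch off. There are no other nontrivial ergodic invariant measures, whatever the dissipative reaction term and however weak the noise. The $k$-th pair has $k$ zeros, is hyperbolic with Morse index $k$, and bounds a global invariant curve tangent to the center direction. Every solution approaches one of the equilibria in time average. The proof combines total positivity of the Green's function with a comparison of different realizations of the noise.
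\end{abstract}

\section{Introduction}

A classical application of center manifold theory \cite{Henry} is the parabolic equation
\begin{equation}\label{det}
\partial_tu=\partial_x^2u+\mu u+F(x,u),\qquad x\in[0,1],
\end{equation}
with Neumann boundary conditions and a dissipative term $F=\mathcal O(u^2)$. When $\mu$ passes $\pi^2k^2$, the equilibrium $u\equiv0$ has a one-dimensional center manifold, and equilibria with $k$ zeros split off and continue globally \cite{Rab}. For $F=-u^3$ there are exactly $2n+1$ equilibria after $n$ crossings \cite{CI,Henry}. For other $F$ the branches may fold, and further equilibria may appear.

We solve the corresponding problem for
\begin{equation}\label{spde}
\partial_tu=\partial_x^2u+\mu u+F(x,u)+\sigma u\,\xi,\qquad \partial_xu(t,0)=\partial_xu(t,1)=0,
\end{equation}
where $\xi$ is space-time white noise and $\sigma\ne0$. The product is understood in the It\^o sense; from the pathwise viewpoint this is a singular SPDE \cite{HP}. Kuehn and Neam\c tu \cite{KN} constructed local center manifolds for rough differential equations and named bifurcations and singular SPDEs as the next goals. Local invariant manifolds are now available much more widely \cite{GVR,GV}. However, they live in balls of random radius which a bifurcating solution need not respect. They do not show that a vanishing Lyapunov exponent produces a new invariant measure, which is the basic question of stochastic bifurcation theory \cite[Ch.~9]{Arnold}.

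We show that there are numbers $\mu_0<\mu_1<\dots\to\infty$, depending only on $\sigma$, with the following properties. If exactly $n$ of them lie below $\mu$, then the random dynamical system generated by \eqref{spde} has \emph{exactly $2n+1$ ergodic invariant measures}. They sit at $0$ and at random equilibria $u_k^\pm$, $k<n$, with $k$ zeros, and every solution approaches one of these in time average (Theorem~\ref{main}). Each $u_k^\pm$ is hyperbolic with $k$ unstable directions (Theorem~\ref{morse}). The pair $u_k^\pm$ bounds a \emph{global invariant curve} through $0$, which shrinks to $0$ along the center direction as $\mu\downarrow\mu_k$ (Theorem~\ref{cm}). Thus the diagram does not depend on $F$. Arbitrarily weak noise removes all folds, subcritical branches and secondary bifurcations of \eqref{det}.

\medskip
Earlier work on multiplicative noise mostly concerns the top exponent. In finite dimensions the basic result is due to Baxendale \cite{Bax}. The first pitchfork bifurcation of the Chafee--Infante equation was found in \cite{CLR1}, see also \cite{Wang}, for a single Wiener process, which can be removed by a scalar transformation. For space-dependent noise the closest results concern nonnegative solutions. Khoshnevisan, Kim, Mueller and Shiu \cite{KKMS} treat space-time white noise of small or large intensity. Blessing and Rosati \cite{BR} cover the whole unstable regime for spatially smooth noise. Both allow nonlinear noise coefficients, which we do not. Higher branches were constructed in \cite{CLR2} for a non-autonomous equation with a reflection symmetry, which \eqref{spde} lacks. We know of no earlier result on the crossing of a lower exponent under space-dependent noise. With additive noise the attractor is a single point, see \cite{BEN} and the references there.

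Our tools have the following origins. Counting sign changes goes back to Sturm, see \cite{Ang}, and underlies the Floquet theory of \cite{CLM}. We derive it from total positivity \cite{Karlin,KM}, which was studied for the stochastic heat equation on the line in \cite{OW,LW}. Hilbert's metric was used for the top exponent of that equation in \cite{Rosati}, see also \cite{Parekh}. Lemma~\ref{dirac} adapts an argument for order-preserving systems \cite{AC}, and Lemma~\ref{entropy} is in the spirit of Ledrappier's entropy method \cite{Led}. The main new idea is the uniqueness proof. Two equilibria with $k$ zeros have a difference with a fixed number $j$ of zeros. Changing the past of the noise for one of them shows $j<k$, while changing the future shows $j\ge k$.

\medskip
Section~\ref{s2} sets up the equation and the count of sign changes. Section~\ref{s3} relates this count to Lyapunov exponents. The invariant measures are classified in Section~\ref{s4}, and hyperbolicity and center manifolds are treated in Section~\ref{s5}. Appendix~\ref{app} proves the properties of the Green's function.

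\medskip
\textbf{Notation:} We write $I=[0,1]$ and $\cX=C(I)$, and $\|\cdot\|$ is always the supremum norm. The value of $v\in\cX$ at $x=0$ is $\tr v$. Let $\Delta_m=\{\bx\in I^m:x_1<\dots<x_m\}$. For a kernel $L$ and functions $g_j$ put
\[
L^{[m]}(\bx,\by)=\det[L(x_i,y_j)],\qquad (g_1\wedge\dots\wedge g_m)(\bx)=\det[g_j(x_i)].
\]
Empty determinants equal $1$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. For a space-time function $q$ let $|q|_n=\sup_{[n,n+1]\times I}|q|$. Constants $c,C>0$ may change from line to line.

\section{The reaction-diffusion equation}\label{s2}

Let $(\Omega,\cF,\P)$ be the completed canonical space of white noise on $\R\times I$. Let $\theta_t$ be the time shift and $\cF_s^t$ the $\sigma$-algebra of the noise between times $s$ and $t$. For the auxiliary random objects below, such as $N,Q,\alpha,\zeta,\cB$, a subscript $n$ denotes composition with $\theta_n$. Suprema over solutions and the random sets we use are measurable by the projection theorem.

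For bounded $h$ with compact support put $T_h\omega=\omega+h/\sigma$. By the Cameron--Martin theorem, the law of $T_h\omega$ is equivalent to $\P$. Identities involving $\theta_t$ or $T_h$ hold almost surely for fixed $t$ and $h$, and we only use countably many at once. Throughout we assume:
\begin{description}
\item[(F)] $F,\partial_uF,\partial_u^2F$ are continuous, $F(x,0)=\partial_uF(x,0)=0$, and for some $\kappa,\kappa'>0$,
\[
\partial_uF(x,u)\le C-c|u|^\kappa,\qquad|\partial_u^2F(x,u)|\le C(1+|u|^{\kappa'}).
\]
\end{description}
Examples are $-u^3$ and $u^3-u^5$. Since $-F(x,-u)$ also satisfies (F), we usually treat only one of two possible signs.

Let $p_t$ be the Neumann heat kernel. Let $K_{s,t}(x,y)$ be the solution of $\partial_tu=\partial_x^2u+\sigma u\xi$ started from $\delta_y$ at time $s$. We identify kernels with integral operators. The following is proved in Appendix~\ref{app}.

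\begin{proposition}\label{green}
The kernel $K_{s,t}$ is $\cF_s^t$-measurable and has a version with these properties.
\begin{description}
\item[(K1)] $K$ is continuous on $\{s<t\}\times I^2$, and $K_{r,t}K_{s,r}=K_{s,t}$. With $K_{s,s}=\mathrm{Id}$, the map $(s,t)\mapsto K_{s,t}v$ is continuous on $\{s\le t\}$ for every $v\in\cX$.
\item[(K2)] $Z(t)=K_{0,t}1$ is positive, and $R=\sup Z/\inf Z$, taken over $[0,2]\times I$, has all moments.
\item[(K3)] On $\Delta_m^2$ we have $K_{s,t}^{[m]}\ge0$ and $\E K^{[m]}_{s,t}=p^{[m]}_{t-s}$.
\item[(K4)] For each $m$ there are random continuous $\alpha,\beta>0$ on $\Delta_m$ with $\|\alpha\|=\|\beta\|=1$, and an $\cF_0^2$-measurable $N\ge1$ such that $\e^N$ has all moments and
\[
\e^{-N}\alpha(\bx)\beta(\by)\le K^{[m]}_{0,1}(\bx,\by)\le\e^{N}\alpha(\bx)\beta(\by),\qquad\langle\beta_1,\alpha_0\rangle\ge\e^{-N}.
\]
A two-sided bound of this form also holds on any other fixed time interval.
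\item[(K5)] $K(T_h\omega)=K^h(\omega)$, with $K^h$ as in \eqref{dyson}.
\item[(K6)] $K_{s,t}=\e^{\sigma(B_t-B_s)}K'_{s,t}$, where the Brownian motion $B$ is the spatial mean of the noise and $K'$ depends only on the remaining, independent part.
\end{description}
\end{proposition}

For a locally bounded measurable potential $q$ define
\begin{equation}\label{dyson}
K^q_{s,t}=\sum_{n\ge0}\int_{s<r_1<\dots<r_n<t}K_{r_n,t}\,q(r_n)\,K_{r_{n-1},r_n}\cdots q(r_1)\,K_{s,r_1}\d\mathbf r .
\end{equation}
The $n$-th kernel is bounded by $K_{s,t}(x,y)\,((t-s)\sup|q|)^n/n!$. We say that $w(t)=K^q_{s,t}w(s)$ \emph{solves the linear equation with potential $q$}. Note that $(K^q)^{q'}=K^{q+q'}$.

\begin{lemma}\label{pot}
On $\Delta_m^2$,
\begin{equation}\label{sandwich}
\e^{m(t-s)\inf q}K^{[m]}_{s,t}\le(K^q_{s,t})^{[m]}\le\e^{m(t-s)\sup q}K^{[m]}_{s,t},
\end{equation}
and the same holds with $K^{q'}$ in place of $K$. The closure $\cL(\Lambda)$ of $\{K^q_{0,1}:|q|_0\le\Lambda\}$ in $C(I^2)$ is compact. Its elements satisfy the two-sided bound in (K4) with $N+m\Lambda$ in place of $N$.
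\end{lemma}
\begin{proof}
Multiply $m$ copies of \eqref{dyson}, order all the times, and use (K1). This gives the series for $K^{\otimes m}$ with potential $\sum_iq(r,x_i)$. On antisymmetric functions it is the series for the nonnegative kernel $K^{[m]}$. Adding a constant to the potential multiplies the series by an exponential, and for nonnegative potentials the series is monotone. This proves \eqref{sandwich}.

Setting $q=0$ outside $[\delta,1-\delta]$ changes $K^q_{0,1}$ by a factor $1+\mathcal O(\delta\Lambda)$. The resulting kernels $K_{1-\delta,1}K^q_{\delta,1-\delta}K_{0,\delta}$ are equicontinuous, which gives compactness.
\end{proof}

We allow an extra bounded potential $h\le0$ in \eqref{spde}. By (K5) this amounts to replacing $\omega$ by $T_h\omega$. A \emph{solution} is a continuous $\cX$-valued function with
\[
u(t)=K_{s,t}u(s)+\int_s^tK_{r,t}\big[(\mu+h)u+F(\cdot,u)\big](r)\d r .
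\]
For deterministic initial data this is the It\^o solution, by the stochastic Fubini theorem. A solution defined on all of $\R$ is called \emph{entire}. Unless stated otherwise, $h=0$.

\begin{lemma}\label{sol}
Solutions exist globally, are unique, and depend continuously on $\mu$ and the initial value. There is an $\cF_{-1}^2$-measurable $Q\ge1$ with all moments, independent of $h\le 0$ and locally uniform in $\mu$, with the following property. Let $u,v,v'$ be solutions started at times $\le-1$ whose potentials $h$ agree on $[0,1]$. Then
\begin{equation}\label{apriori}
\|v(t)\|\le Q,\qquad\|v(t)-v'(t)\|\le Q\|v(0)-v'(0)\|,\qquad t\in[0,1].
\end{equation}
On $[0,1]$ the difference $v-v'$ solves the linear equation with a potential $\mu+h+q$, where
\begin{equation}\label{qbound}
|q-\partial_uF(\cdot,u)|_0\le Q\min\{1,\|v(0)-u(0)\|+\|v'(0)-u(0)\|\}.
\end{equation}
If $h=-M$ on $[0,1]$, then $\|v(1)\|\le Q^2\e^{-M}$.
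\end{lemma}
\begin{proof}
For $0\le s\le t\le2$, positivity and $K_{s,t}Z(s)=Z(t)$ show that $K_{s,t}$ has operator norm at most $R$. So local solutions exist by contraction. A difference has $q=\int_0^1\partial_uF(x,v'+s(v-v'))\d s\le C$. By \eqref{sandwich}, $\|v(t)-v'(t)\|\le CR\|v(0)-v'(0)\|$ on $[0,2]$, with an extra factor $\e^{-M}$ at $t=1$ if $h=-M$ on $[0,1]$. Taking $v'=0$ gives global existence.

By (F), $\mu+F(x,u)/u\le C-c|u|^\kappa$. Let $y'=Cy-c(\inf Z)^\kappa y^{1+\kappa}$ with $y(0)>\|v(0)\|$. Then $yZ-v$ solves a linear equation with nonnegative source and initial value, so $v\le yZ$. Likewise $-v\le yZ$. For $t\ge1$ we have $y(t)\inf Z\le C$, whatever $y(0)$ is. Hence $\|v(t)\|\le CR$ on $[1,2]$. Shifting time and using the bound on $\partial_u^2F$, we may take for $Q$ a constant times a power of $R_{-1}R_0$.
\end{proof}

In particular, every solution started at a time $\le-2$ has its value at time $0$ in the compact set
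\[
\cB=\overline{\{Lv:\ L\in\cL_{-1}(|\mu|+Q_{-1}),\ \|v\|\le Q_{-1}\}} .
\]

\subsection{Counting sign changes}

Let $z(v)$ be the number of sign changes of $v\in\cX$, with the convention $z(0)=\infty$. If $z(v)=k<\infty$, the \emph{type} of $v$ is $\tau(v)=(k,\pm)$, where $\pm$ is the first sign that $v$ takes. Otherwise $\tau(v)=\infty$. We write $\tau\preceq\tau'$ if $\tau=\tau'$ or if $\tau$ has fewer sign changes than $\tau'$. Thus $(k,+)$ and $(k,-)$ are not comparable.

If $v$ has strictly alternating signs at $k+1$ increasing points, beginning with $\pm$, then $\tau(v)\succeq(k,\pm)$. Consequently,
\begin{equation}\label{lsc}
z(v)<\infty\quad\Longrightarrow\quad\tau(v')\succeq\tau(v)\ \text{ for all $v'$ close to $v$}.
\end{equation}
After one time step the opposite inequality holds.

\begin{lemma}\label{vd}
Let $\tau(v)=(k,+)$ and $\Lambda>0$. There is $\delta>0$ such that for $L\in\cL(\Lambda)$ and $\|v'-v\|<\delta$ the function $Lv'$ has at most $k$ zeros. If it has $k$ zeros $x_1<\dots<x_k$, then it has the sign of $\prod_i(x_i-x)$. In particular $\tau(Lv')\preceq\tau(v)$, and in case of equality $\tr Lv'>0$.
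\end{lemma}
\begin{proof}
Choose $\by\in\Delta_k$ such that $v\varsigma\ge0$, where $\varsigma(y)=\operatorname{sign}\prod_i(y_i-y)$. Put $g=L(\cdot,y_1)\wedge\dots\wedge L(\cdot,y_k)$. For $\bx\in\Delta_{k+1}$,
\begin{equation}\label{wedge}
(Lv'\wedge g)(\bx)=\int_I v'(y)\varsigma(y)L^{[k+1]}(\bx,\by\cup\{y\})\d y .
\end{equation}
With $E=N+(k+1)\Lambda$, Lemma~\ref{pot} bounds this from below by
\[
\alpha(\bx)\Big(\e^{-E}\int_I|v(y)|\beta(\by\cup\{y\})\d y-\e^E\|v'-v\|\Big),
\]
which is positive for small $\delta$. So $Lv'$ cannot have $k+1$ zeros. If it vanishes at $\bx\in\Delta_k$, then $(Lv'\wedge g)(x,\bx)=Lv'(x)L^{[k]}(\bx,\by)$, and the left side has the sign of $\prod_i(x_i-x)$.
\end{proof}

Thus the type of a solution of a linear equation is non-increasing along the integers. By the last sentence of (K4), it is also almost surely non-increasing between any two fixed times.

Lemma~\ref{vd} and \eqref{lsc} also give a \emph{limit rule}. Let $w_i$ solve linear equations with uniformly bounded potentials on $[0,1]$, and let $w_i(0)\to w$. If $z(w_i(1))\ge k$ for all $i$, then $z(w)\ge k$. If $\tau(w_i(0))=\tau(w_i(1))=(k,+)$ for all $i$ and $w\ne0$, then $\tau(w)=(k,+)$.

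\section{Random dynamics}\label{s3}

Let $\varphi(t,\omega,v)$ be the solution started from $v$ at time $0$. It is a cocycle over the mixing shift $\theta$. We work with integer times and return to real times in Theorem~\ref{main}.

An \emph{invariant measure} is a probability measure on $\Omega\times\cX$ with marginal $\P$ that is preserved by $(\omega,v)\mapsto(\theta_1\omega,\varphi(1,\omega,v))$. A \emph{random equilibrium} is a random variable $\bar u$ with $\varphi(1,\omega,\bar u(\omega))=\bar u(\theta_1\omega)$ almost surely. It defines an invariant measure $\delta_{\bar u}$ and an entire solution, also denoted by $\bar u$. As usual \cite{Arnold}, neither object has to be adapted.

Fix a random equilibrium $\bar u$, possibly $0$, and let $\bar K=K^{\mu+\partial_uF(\cdot,\bar u)}$ be the linearization along it. It satisfies the inequalities in (K4) once $N$ is increased by $m(|\mu|+Q)$, or only by $m|\mu|$ if $\bar u=0$. We keep the name $N$ for this integrable variable.

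By Birkhoff's theorem \cite{Bir}, a positive kernel whose logarithmic cross ratios are at most $4N$ contracts Hilbert's projective metric by the factor $\tanh N$. Since $\E\log\tanh N<0$, the projective diameter of $\bar K_{0,n}^{[m]}$ decays exponentially. So the normalized functions $\int\bar K^{[m]}_{0,n}(\bx,\cdot)\d\bx$ converge to some $\Psi>0$ with $\|\Psi\|=1$, and
\[
\int_{\Delta_m}\Psi_1(\bx)\bar K^{[m]}_{0,1}(\bx,\cdot)\d\bx=\e^{a^{(m)}}\Psi_0,\qquad|a^{(m)}|\le2N_0+2N_1 .
\]
With $a^{(0)}=0$ and $k\ge0$, put
\[
\zeta=a^{(k+1)}-a^{(k)},\qquad S_{l,n}=\sum_{j=l}^{n-1}\zeta_j,\qquad\chi_k=\E\zeta .
\]
If $\bar u=0$, then $\zeta$ is $\cF_0^\infty$-measurable and has all moments. By (K6) it is then $\mu+\sigma(B_1-B_0)$ plus a function of $K'$. In this case we define $\mu_k$ by $\chi_k=\mu-\mu_k$. It depends only on $k$ and $\sigma$.

Let $L=\bar K^q$. A \emph{positive $m$-solution} is a sequence $G(n)=L^{[m]}_{s,n}\nu$, where $\nu=G(s)$ is a nonzero finite measure on $\Delta_m$. For $n>s$ the function $G(n)$ is comparable to a multiple of $\alpha_{n-1}$. If $\ell$ is $\Psi_n$ or $L^{[m]}_{n,n+1}(\bx,\cdot)$, then $\ell$ is comparable to a multiple of $\beta_n$. Hence (K4) and \eqref{sandwich} give
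\begin{gather}
1\ge\frac{\langle\ell,G(n)\rangle}{\|\ell\|\,\|G(n)\|}\ge\exp\big(-3N_{n-1}-2N_n-2m|q|_{n-1}-2m|q|_n\big),\qquad n>s,\label{angle}\\
\Big|\log\frac{\langle\Psi_{n+1},G(n+1)\rangle}{\langle\Psi_n,G(n)\rangle}-a^{(m)}_n\Big|\le m|q|_n,\qquad n\ge s.\label{step}
\end{gather}

\begin{lemma}\label{lyap}
The numbers $\chi_k$ are the Lyapunov exponents of $\bar K$, and $\chi_0>\chi_1>\cdots$. Moreover $\mu_k\ge\pi^2k^2/3$.
\end{lemma}
\begin{proof}
Take $q=0$ in \eqref{angle} and \eqref{step}. By the ergodic theorem and (K4), the norm of $\bar K^{[m]}_{0,n}$ on $L^2(\Delta_m)$ grows at the rate $\E a^{(m)}$. So $\E a^{(m)}$ is the sum of the first $m$ Lyapunov exponents. Each value $\bar K^{[m]}_{0,n}(\bx,\by)$ has the same rate in probability.

Let $\bx,\bx'\in\Delta_m$ differ in one coordinate, which is larger for $\bx'$, and likewise $\by,\by'$. Writing $D$ for the minors of any kernel, Sylvester's identity reads
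\begin{equation}\label{sylv}
D(\bx\cup\bx',\by\cup\by')\,D(\bx\cap\bx',\by\cap\by')=D(\bx,\by)D(\bx',\by')-D(\bx,\by')D(\bx',\by).
\end{equation}
For $\bar K_{0,n}$ the right side is at most $D(\bx,\by)D(\bx',\by')$ times the projective diameter. Hence $\E a^{(m+1)}+\E a^{(m-1)}<2\E a^{(m)}$, that is, $\chi_m<\chi_{m-1}$.

Finally, $p_n^{[k+1]}$ decays at the rate $\pi^2\sum_{j\le k}j^2$. By (K3) and Markov's inequality, $(k+1)\mu_k\ge\sum_{j\le k}\mu_j\ge\pi^2\sum_{j\le k}j^2$.
\end{proof}

The next estimate says that a solution with $k$ sign changes grows at the $k$-th rate.

\begin{lemma}\label{growth}
There are an integrable $b\ge0$ and a constant $1\le C_k\le C(k+1)$ such that the following holds for every $q$, every solution $w$ of the linear equation with potential $\mu+\partial_uF(\cdot,\bar u)+q$, and all integers $l\le n$.
\begin{enumerate}
\item[(i)] If $z(w(n+1))\ge k$, then $\|w(n)\|\le\|w(l)\|\exp\big(S_{l,n}+b_l+b_n+C_k\sum_{j=l}^n|q|_j\big)$.
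\item[(ii)] If $z(w(l-1))=z(w(l+1))=k$, then $\|w(n)\|\ge\|w(l)\|\exp\big(S_{l,n}-b_l-b_n-C_k\sum_{j=l-1}^n|q|_j\big)$.
\end{enumerate}
If $\bar u=0$, then $b$ is $\cF_{-1}^2$-measurable and locally uniform in $\mu$, and $\e^b$ has all moments.
\end{lemma}
\begin{proof}
We write $\lesssim$ for an inequality up to error factors of the form stated. Here $b$ is a constant multiple of the sum of $N_{-1}$ and $N_0$ over $m\le k+1$. Let $g=g_1\wedge\dots\wedge g_k$, where the solutions $g_i$ start at time $l-1$ from point masses at some $\by\in\Delta_k$. This is a positive $k$-solution, and $\|w\wedge g\|\le(k+1)\|w\|\|g\|$.

Suppose $w(j+1)$ vanishes at $\bx\in\Delta_k$. Then $w(j)$ is orthogonal to the functions $L_{j,j+1}(x_i,\cdot)$. With $\ell=L^{[k]}_{j,j+1}(\bx,\cdot)$, expanding the determinant gives
\[
w(j,x)\,\langle\ell,g(j)\rangle=\int_{\Delta_k}(w(j)\wedge g(j))(x,\bx')\,\ell(\bx')\d\bx' .
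\]
For $j\in\{l,n\}$, \eqref{angle} therefore yields
\begin{equation}\label{border}
\|w(j)\|\lesssim\|w(j)\wedge g(j)\|/\|g(j)\|.
\end{equation}

(i) We may assume $l<n$ and $q=0$ before time $l$. Let $G$ be the positive $(k+1)$-solution started from $|w(l)\wedge g(l)|$ at time $l$, or $G=0$ if this function vanishes. Then $|w(n)\wedge g(n)|\le G(n)$. By \eqref{border}, \eqref{angle} and \eqref{step},
\[
\|w(n)\|\lesssim\frac{\|G(n)\|}{\|g(n)\|}\lesssim\e^{S_{l,n}}\frac{\langle\Psi_l,G(l)\rangle}{\|g(l)\|}\lesssim\e^{S_{l,n}}\|w(l)\|.
\]

(ii) Choose $\by$ at the sign changes of $w(l-1)$. By \eqref{wedge}, one of $\pm w\wedge g$ is a positive $(k+1)$-solution $G$ started at time $l-1$. Using \eqref{border} at $j=l$,
\[
\|w(n)\|\gtrsim\frac{\|G(n)\|}{\|g(n)\|}\gtrsim\e^{S_{l,n}}\frac{\|G(l)\|}{\|g(l)\|}\gtrsim\e^{S_{l,n}}\|w(l)\|.\qedhere
\]
\end{proof}

We will often use without comment that $b_n/n$ and $Q_n/n$ tend to $0$ almost surely as $n\to\pm\infty$.

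\begin{lemma}\label{compact}
Let $w_i$ solve linear equations on $[-3,0]$ with potentials bounded by $\Lambda$. Suppose they have type $(k,+)$ at times $-3,\dots,0$ and $\|w_i(-1)\|=1$. Then a subsequence of $w_i(0)$ converges to some $Lv$ with $L\in\cL_{-1}(\Lambda)$ and $\tau(v)=(k,+)$.

Moreover, there is $c=c(\omega,\Lambda)>0$ such that $\tr w(0)\ge c\|w(0)\|$ whenever $w$ has potential bounded by $\Lambda$ on $[-3,1]$ and type $(k,+)$ at times $-3,\dots,1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{growth}(ii) the sequence $w_i(-2)$ is bounded. By Lemma~\ref{pot}, along a subsequence $w_i(-1)\to v$ and the kernels on $[-1,0]$ converge to some $L$. The limit rule gives $\tau(v)=(k,+)$. If the type persists until time $1$, the limit rule also gives $z(Lv)\ge k$. Then $\tr Lv>0$ by Lemma~\ref{vd}, which proves the second claim by contradiction.
\end{proof}

We also need a standard uniform ergodic theorem.

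\begin{lemma}\label{uniform}
Let $\cC$ be a nonempty compact random set with $\varphi(1,\omega,\cC(\omega))\subset\cC(\theta_1\omega)$. Then $\cC$ carries an invariant measure. If $\delta_{\bar u}$ is the only one, then almost surely
\[
M^{(n)}(\omega):=\max_{v\in\cC(\omega)}\frac1n\sum_{j<n}\min\{1,\|\varphi(j,\omega,v)-\bar u(\theta_j\omega)\|\}\to0 .
\]
\end{lemma}
\begin{proof}
For any $\bar u$ the sequence $nM^{(n)}$ is subadditive, so $M^{(n)}$ tends to a constant $M$ by Kingman's theorem. Choose measurable maximizers and average the joint laws of noise and solution over the first $n$ steps. By Prokhorov's theorem for random measures \cite[Ch.~4]{Crauel}, a subsequence converges against bounded functions that are measurable in $\omega$ and continuous in $v$. The limit is invariant and carried by $\cC$, and it gives $\min\{1,\|v-\bar u(\omega)\|\}$ the mean $M$.
\end{proof}

\section{Bifurcation of random equilibria}\label{s4}

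We show in turn that each type contains at most one random equilibrium, that there is one if $\mu>\mu_k$, and that there is none if $\mu\le\mu_k$.

\subsection{Uniqueness}

\begin{lemma}\label{dirac}
Every ergodic invariant measure is of the form $\delta_{\bar u}$. The difference of two distinct random equilibria has a finite, deterministic type.
\end{lemma}
\begin{proof}
Consider an ergodic invariant measure for pairs of solutions that is not concentrated on the diagonal, and let $w$ be the difference. Since $z(w(n))$ is stationary and non-increasing, it is almost surely constant. Suppose it is infinite. Then Lemma~\ref{growth}(i) with $\bar u=0$ gives, for every $k$,
\[
\limsup_{n\to\infty}\tfrac1n\log\|w(n)\|\le\mu-\mu_k+C_k\E Q .
\]
This is negative for large $k$ by Lemma~\ref{lyap}. Stationarity then forces $w=0$, a contradiction. So the type is finite, constant and deterministic, which proves the second claim. By Lemma~\ref{vd}, $\tr w(1)$ has a fixed strict sign. Hence the two marginals are different.

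Now let $\nu$ be ergodic, with disintegration $\nu_\omega$. Then $\nu_\omega\otimes\nu_\omega$ is invariant for pairs, and its ergodic components have both marginals equal to $\nu$. They are therefore concentrated on the diagonal, so $\nu_\omega$ is a point mass.
\end{proof}

A \emph{modification of the past} is a random element $\omega'$, possibly on a larger probability space, that agrees with $\omega$ after time $0$ and whose law is absolutely continuous with respect to $\P$. Modifications of the future are defined symmetrically.

Any random equilibrium $\bar u$ can be approximated in probability by functions of the noise in bounded time intervals. Absolute continuity makes the approximation of $\bar u(\theta_n\omega')$ uniform in $n$. Therefore
\begin{equation}\label{forget}
\bar u(\theta_n\omega')-\bar u(\theta_n\omega)\to0\quad\text{in probability},
\end{equation}
as $n\to\infty$ for modifications of the past, and as $n\to-\infty$ for modifications of the future.

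\begin{lemma}\label{compare}
Let $\bar u\ne\tilde u$ be random equilibria, let $\tau$ be the type of $\tilde u-\bar u$, and put $w(n)=\tilde u(\theta_n\omega'')-\bar u(\theta_n\omega')$. If $\omega',\omega''$ are modifications of the past, then almost surely $\tau(w(n))\succeq\tau$ for $n\ge0$. If they are modifications of the future, then almost surely $\tau(w(n))\preceq\tau$ for $n\le0$.
\end{lemma}
\begin{proof}
In the first case $w$ solves a linear equation for $n\ge0$, so its type is non-increasing there. By \eqref{forget} and \eqref{lsc}, $\P(\tau(w(n))\succeq\tau)\to1$ as $n\to\infty$. In the second case the type is non-increasing for $n\le0$. Apply Lemma~\ref{vd} to $\tilde u-\bar u$ with $\Lambda=|\mu|+Q$. Together with \eqref{forget} it gives $\P(\tau(w(n+1))\preceq\tau)\to1$ as $n\to-\infty$.
\end{proof}

The future of the noise can put the zeros of an equilibrium wherever we like.

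\begin{lemma}\label{force}
Let $k\ge1$ and $0<y_1<\dots<y_k<1$. There are bounded deterministic $h_n\le0$, supported in $[0,1]\times I$, with the following property. If $\bar u$ is a random equilibrium of type $(k,+)$ and $x\notin\{y_i\}$, then almost surely $\bar u(T_{h_n}\omega)(x)$ has the sign of $\prod_i(y_i-x)$ for all large $n$.
\end{lemma}
\begin{proof}
Choose $f_n\in\cX$ with $0<f_n\le1/n$ such that, with $c_n=\int f_n$, the measures $f_n\d x/c_n$ converge weakly to $\frac1k\sum_i\delta_{y_i}$. Put $h_n=\eps_n^{-1}1_{[0,\eps_n]}(t)\log f_n(x)$.

Fix $n$ and let $\eps_n\to0$. By (K1), the $j$-th term of \eqref{dyson} for $K^{h_n}_{0,\eps_n}v$ tends to $(\log f_n)^jv/j!$, uniformly for $v$ in compact sets. A further bounded potential changes the kernel by a factor $1+\mathcal O(\eps_n)$. So we can fix $\eps_n\le1/n$ such that, with probability at least $1-2^{-n}$,
\[
\|K^{h_n+q}_{0,\eps_n}v-f_nv\|\le c_n/n\qquad\text{for all }v\in\cB,\ |q|_0\le|\mu|+Q .
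\]
Almost surely this holds for all large $n$.

Let $u_n$ be the entire solution $\bar u$ for the noise $T_{h_n}\omega$, and let $w_n=u_n/\|u_n(-1)\|$. Then $w_n(0)\in\cB$. By Lemma~\ref{compact}, every subsequence has a further one along which $w_n(0)\to w=Lv$ with $\tau(v)=(k,+)$. The functions $w_n(\eps_n)/c_n$ are bounded in $L^1$ and converge weakly to $\frac1k\sum_iw(y_i)\delta_{y_i}$. Also $u_n(\eps_n)\to0$, so the potential of $w_n$ tends uniformly to $\mu$ on $[\eps_n,1]$. Hence
\[
\frac{w_n(1)}{c_n}\to\frac{\e^\mu}k\sum_iw(y_i)K_{0,1}(\cdot,y_i)\quad\text{in }\cX .
\]
Suppose some $w(y_i)\ne0$. Since $K^{[k]}_{0,1}>0$, the limit then has at most $k-1$ zeros. This contradicts the limit rule, because $z(w_n(2))=k$. So $w$ vanishes at every $y_i$, and Lemma~\ref{vd} gives its sign.
\end{proof}

Let $\bar u,\tilde u$ be random equilibria of type $(k,+)$ with $k\ge1$, possibly equal. Choose points
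\[
0<y_1''<x_1<y_1'<y_2''<x_2<y_2'<\dots<y_k''<x_k<y_k'<1,
\]
and let $h_n',h_n''$ belong to $\by',\by''$. For large $n$, the value of $\bar u(T_{h'_n}\omega)$ at $x_i$ has sign $(-1)^{i-1}$ and that of $\tilde u(T_{h''_n}\omega)$ has sign $(-1)^i$. So for any two white noises $\omega',\omega''$, almost surely for all large $n$,
\begin{equation}\label{interlace}
w:=\tilde u(T_{h_n''}\omega'')-\bar u(T_{h_n'}\omega')\ne0\qquad\text{and}\qquad\tau(w)\succeq(k-1,-).
\end{equation}

\begin{lemma}\label{unique}
There is at most one random equilibrium of each finite type.
\end{lemma}
\begin{proof}
Let $\bar u\ne\tilde u$ both have type $(k,+)$. After exchanging them if necessary, $\tilde u-\bar u$ has type $(j,+)$.

First modify the past. Let $h=-M1_{[-1,0]}$ and $w(n)=\tilde u(\theta_nT_h\omega)-\bar u(\theta_n\omega)$. As $M\to\infty$ through the integers, Lemma~\ref{sol} gives $w(0)\to-\bar u(\omega)$, which has type $(k,-)$. The potential of $w$ on $[0,1]$ is bounded independently of $M$. For large $M$, Lemmas~\ref{compare} and \ref{vd} give
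\[
(j,+)\preceq\tau(w(1))\preceq(k,-).
\]
Hence $j<k$, and in particular $k\ge1$.

Now modify the future. By \eqref{interlace} with $\omega'=\omega''=\omega$ and Lemma~\ref{compare}, we have $(k-1,-)\preceq(j,+)$. Hence $j\ge k$, a contradiction.
\end{proof}

\subsection{Existence above the threshold}

Let $\cU$ be the set of polynomials $\prod_{i=1}^k(y_i-x)$ with $0<y_1<\dots<y_k<1$. It is bounded and open in the $k$-dimensional affine space of polynomials with leading term $(-x)^k$. Its elements have type $(k,+)$, and all other elements of that space have $z<k$.

\begin{lemma}\label{degree}
For each $n$ there is a compact connected set $\Gamma\subset[0,1]\times\cU$ that meets $\{0\}\times\cU$ and $\{1\}\times\cU$, such that $\varphi(j,\omega,\eps v)$ has type $(k,+)$ for $0\le j\le n$ whenever $(\eps,v)\in\Gamma$ and $\eps>0$. Moreover, some solution starting in $\cU$ has type $(k,+)$ at all integer times.
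\end{lemma}
\begin{proof}
For $k=0$ take $\Gamma=[0,1]\times\{1\}$. Otherwise let $H(\eps,v)\in\R^k$ consist of the values of $\eps^{-1}\varphi(n+1,\omega,\eps v)$ at $k$ fixed distinct points. The linearized equation extends $H$ continuously to $\eps=0$.

If $H(\eps,v)=0$, then by Lemma~\ref{vd} the rescaled solution has $z\ge k$ up to time $n$. So $v\in\cU$ and the type stays $(k,+)$. The map $H(0,\cdot)$ is affine. It is injective, since a nonzero polynomial of degree less than $k$ produces fewer than $k$ zeros. Thus it has degree $\pm1$ on $\cU$, and $H$ has no zeros on $[0,1]\times\partial\cU$. By the Leray--Schauder continuation theorem \cite{LS}, the zero set of $H$ contains a continuum joining $\eps=0$ to $\eps=1$. For the last claim take $\eps=1$, let $n\to\infty$, and use the limit rule.
\end{proof}

\begin{lemma}\label{persist}
Let $\mu>\mu_k$. For every small $\eta>0$ there is a random variable $r>0$, with $\eta$ and $r$ locally uniform in $\mu$, such that the following holds for all solutions $u$.
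\begin{enumerate}
\item[(i)] If $z(u)=k$ at the times $l-2,\dots,n$, where $l\le n$, and $\|u(l)\|>\eta$, then $\|u(n)\|\ge r_n$.
\item[(ii)] If $z(u(n))=k$ for all large $n$, then $\|u(n)\|\ge r_n$ for all large $n$.
\item[(iii)] If $u$ is entire and $z(u(n))=k$ for all $n$, then either $\|u(n)\|\ge r_n$ for all $n$, or $\frac1n\log\|u(-n)\|\to-(\mu-\mu_k)$ as $n\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma~\ref{growth} with $\bar u=0$. Take $\eta$ so small that $\gamma=\zeta-C_k\eta Q$ has positive mean, and put $b'=b+C_k(Q_{-1}+Q_0)$. If $\|u(j)\|\le\eta$ for $l<j<n$, then \eqref{qbound} gives
\begin{equation}\label{rise}
\log\|u(n)\|\ge\log\|u(l)\|+\sum_{j=l}^{n-1}\gamma_j-b'_l-b'_n .
\end{equation}
Define
\[
\log r=\log\eta+\min\Big\{0,\ \inf_{l<0}\Big(\sum_{j=l}^{-1}\gamma_j-b'_l-b'_0\Big)\Big\},
\]
which is finite by the ergodic theorem. For (i), apply \eqref{rise} from the last time before $n$ at which the norm exceeds $\eta$. By \eqref{rise}, the norm cannot stay below $\eta$ for all large times, which gives (ii).

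In (iii), the first alternative holds if $\|u(l)\|>\eta$ for arbitrarily negative $l$. Otherwise \eqref{rise} shows that $u(l)$ decays exponentially as $l\to-\infty$. Then $\sum_{j<0}|q|_j<\infty$, and Lemma~\ref{growth} gives the rate.
\end{proof}

\subsection{Nonexistence up to the threshold}

The delicate case is $\mu=\mu_k$. There the fluctuations of the noise have to overcome a nonlinearity of unknown sign.

\begin{lemma}\label{critical}
Let $\mu\le\mu_k$. Almost surely, every entire solution with $z(u(n))\ge k$ for all $n$ vanishes.
\end{lemma}
\begin{proof}
Use Lemma~\ref{growth} with $\bar u=0$, and put $\rho=\e^b+C_k(Q_0+Q_1)$. This variable is $\cF_{-1}^\infty$-measurable and has all moments.

\emph{Step 1: small solutions.} Let $u$ start at a time $\le l-1$ and satisfy $z(u(n+1))\ge k$. We claim that
\begin{equation}\label{small}
\|u(l)\|\,\rho_l\sum_{j=l}^n\rho_j^3\e^{S_{l,j}}\le\tfrac14\quad\Longrightarrow\quad\|u(j)\|\le\e\,\rho_l\rho_j\e^{S_{l,j}}\|u(l)\|\quad\text{for }l\le j\le n .
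\end{equation}
Indeed, if the bound holds before time $j$, then \eqref{apriori} and \eqref{qbound} give
\[
C_k\sum_{i=l}^j|q|_i\le\rho_l\|u(l)\|+\sum_{i=l}^{j-1}\rho_i^2\|u(i)\|\le\frac{1+\e}4<1 .
\]
Lemma~\ref{growth}(i) then gives the bound at time $j$.

\emph{Step 2: deep contractions are not too rare.} Let $\delta=\sigma^2/200$. Let $A_l(\mu)\in\cF_0^l$ be the event that every solution started at time $0$ with $z(u(l))\ge k$ satisfies $\|u(l)\|\le\e^{-\delta l}$.

Consider first the parameter $\mu-2\delta$, for which $\E\zeta\le-2\delta$. Then
\[
\Xi=\rho_3\sum_{j\ge3}\rho_j^3\e^{S_{3,j}+\delta(j+1)}
\]
is finite and $\cF_2^\infty$-measurable. If all solutions started at time $0$ satisfy $\|u(3)\|\,\Xi\le1/4$, then \eqref{small} and \eqref{apriori} show that $A_l(\mu-2\delta)$ occurs for all $l\ge4$. The shift by $h=-M1_{[1,2]}$ leaves $\Xi$ unchanged and makes $\sup\|u(3)\|$ tend to $0$ as $M\to\infty$. By quasi-invariance, $\P(A_l(\mu-2\delta))\ge c>0$ for all $l\ge4$.

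Passing from $\mu$ to $\mu-2\delta$ on $[0,l]$ is the shift by $-2\delta1_{[0,l]}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality therefore give $\P(A_l(\mu))\ge c^2\e^{-4\delta^2l/\sigma^2}$. For large $n$ and $l=\lceil10\delta^{-1}\log n\rceil$ we obtain
\begin{equation}\label{rare}
\P(A_l(\mu))\ge c\,n^{-1/5},\qquad\e^{-\delta l}\le n^{-10}.
\end{equation}

\emph{Step 3: records in the past.} Return to the parameter $\mu$ and put $\Sigma_t=-S_{-t,0}$ for integers $t\ge0$. Then $\Sigma_t=\sigma(B_{-t}-B_0)+\Sigma'_t$, where $\Sigma'$ is independent of $B$ and has stationary ergodic increments of mean $\mu_k-\mu\ge0$. Ergodic sums of mean zero return to $[-1,1]$ infinitely often \cite{Atk}, so in any case $\Sigma'_t\ge-1$ infinitely often. Condition on $\Sigma'$ and apply the zero-one law to $B$ along these times. It follows that almost surely $\Sigma_n\ge\sqrt n$ for infinitely many $n$.

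Call $t$ a \emph{record} if $\Sigma_t\ge\Sigma_s$ for all $0\le s\le t$. Fix $n$, and $l$ as in \eqref{rare}. Let $t_1=0$, and let $t_{i+1}$ be the first record that is at least $t_i+l$. These are stopping times for the filtration $(\cF_{-t}^\infty)_{t\ge0}$. Hence the events $\{\theta_{-t_i-l}\omega\in A_l(\mu)\}$ are independent, each of probability at least $cn^{-1/5}$. By the Borel--Cantelli lemma, almost surely for all large $n$ one of the first $n^{1/3}$ of them occurs. Likewise, for all large $n$ we have $\rho_j\le n$ and $|\zeta_j|\le n^{1/10}$ for $|j|\le n$.

Take such an $n$ with $\Sigma_n\ge\sqrt n$. There are at least $n^{2/5}$ records up to $n$, so $t_i\le n$ for all $i\le n^{1/3}$. Thus there is a record $t\le n$ such that every entire solution as in the statement has $\|u(-t)\|\le n^{-10}$. Since $t$ is a record, $S_{-t,j}=\Sigma_{-j}-\Sigma_t\le0$ for $-t\le j\le0$. Now \eqref{small} gives $\|u(0)\|\le\e\,n^{-8}$. As $n$ can be arbitrarily large, $u(0)=0$. The same holds at every integer time.
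\end{proof}

These lemmas yield the classification.

\begin{theorem}\label{main}
Assume (F) and $\sigma\ne0$, and let $n$ be the number of indices $k$ with $\mu_k<\mu$. Then \eqref{spde} has exactly $2n+1$ ergodic invariant measures. They are the Dirac measures at $0$ and at random equilibria $u_k^\pm$, $0\le k<n$, and they are invariant for all real $t\ge0$. The function $u_k^\pm$ has exactly $k$ zeros, changes sign at each of them, and satisfies $\pm\tr u_k^\pm>0$.

Moreover, almost surely, for every $v\in\cX$,
\begin{equation}\label{average}
\frac1l\sum_{j<l}\min\{1,\|\varphi(j,\omega,v)-\bar u(\theta_j\omega)\|\}\to0\qquad\text{as }l\to\infty .
\end{equation}
Here $\bar u=u_k^\pm$ if the type of $\varphi(j,\omega,v)$ is eventually $(k,\pm)$ with $k<n$, and $\bar u=0$ otherwise.
\end{theorem}
\begin{proof}
By Lemma~\ref{dirac}, a nontrivial ergodic measure sits at an equilibrium of some type $(k,\pm)$. Lemma~\ref{critical} gives $k<n$, and Lemma~\ref{unique} gives uniqueness. The description of the zeros follows from Lemma~\ref{vd}.

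For $k<n$ let $\cC(\omega)$ be the set of $v$ such that, for all $j\ge0$, the function $\varphi(j,\omega,v)$ lies in $\cB_j$, has type $(k,+)$ and has norm at least $r_j$. This set is forward invariant, and it is compact by the limit rule. By Lemma~\ref{persist}(ii), every solution of eventual type $(k,+)$ enters it. Such solutions exist by Lemma~\ref{degree}, so $\cC$ is almost surely nonempty by ergodicity. Lemma~\ref{uniform} now gives the existence of $u_k^+$ and \eqref{average} for these solutions.

The remaining solutions have $z\ge n$ at all times. They enter the compact forward invariant set defined by $\varphi(j,\omega,v)\in\cB_j$ and $z(\varphi(j,\omega,v))\ge n$ for all $j\ge0$. This set carries only $\delta_0$, so Lemma~\ref{uniform} applies again.

Finally, fix a real $t>0$. Then $\varphi(t,\theta_{-t}\omega,u_k^+(\theta_{-t}\omega))$ is a random equilibrium. It has type $(k,+)$, since the type is monotone between fixed times and constant along the integers. So it equals $u_k^+$. Hence the flow and its time-one map have the same invariant measures.
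\end{proof}

\begin{remark}
For $k\ge1$, Lemma~\ref{force} shows that $u_k^\pm$ depends on the future of the noise. The higher branches are therefore not stationary measures of the Markov semigroup.
\end{remark}

\section{Hyperbolicity and global center manifolds}\label{s5}

We first show that a random variable cannot remember a remote piece of the noise too well.

\begin{lemma}\label{entropy}
Let $Y$ be an integrable real random variable, and let $h',h''$ be bounded and supported in $[-1,0]\times I$. Let $\omega',\omega''$ be white noises that agree after time $0$ and are independent before. Then for some $\delta>0$,
\[
\liminf_{n\to\infty}\P\big(Y(\theta_nT_{h''}\omega'')-Y(\theta_nT_{h'}\omega')>\e^{-\delta n}\big)\le\tfrac34 .
\]
The same holds with the direction of time reversed.
\end{lemma}
\begin{proof}
The variable $\hat Y=\lfloor\e^{2\delta l}Y\rfloor$ has entropy at most $2\delta l+C$. By the chain rule, this bounds the sum over $n\ge0$ of the mutual informations of $\hat Y$ and $\cF_{-n-1}^{-n}$ given $\cF_{-n}^\infty$. For large $l$, one of these with $l\le n\le2l$ is at most $3\delta$.

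Let $V$ be the pair consisting of $\hat Y\circ\theta_n$ and the noise after time $0$. Since disjoint parts of the noise are independent, $V$ and $\cF_{-1}^0$ have mutual information at most $3\delta$. By Pinsker's inequality, their joint law is within $\sqrt{3\delta}$ of the product law in total variation.

The Cameron--Martin densities of $T_{h'}$ and $T_{h''}$ are fixed integrable $\cF_{-1}^0$-measurable functions. So if $\delta$ is small, each shift changes the law of $V$ by less than $1/8$. The variables $\hat Y(\theta_nT_{h'}\omega')$ and $\hat Y(\theta_nT_{h''}\omega'')$ are conditionally independent given the noise after time $0$. Their joint law is therefore within $1/4$ of a symmetric one, and the second exceeds the first with probability at most $3/4$. This event contains the one in the statement, because $\e^{-\delta n}\ge\e^{-2\delta l}$.
\end{proof}

\begin{theorem}\label{morse}
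Let $\mu>\mu_k$. The Lyapunov exponents of $u_k^\pm$ are simple, exactly $k$ of them are positive, and none is zero.
\end{theorem}
\begin{proof}
Let $\bar u=u_k^+$ and $Y=\tr\bar u$. By Lemma~\ref{lyap} it suffices to show $\chi_k<0$ and, if $k\ge1$, $\chi_{k-1}>0$.

Suppose $\chi_k\ge0$. Obtain $\omega'$ from $\omega$ by resampling the past, let $h=-M1_{[-1,0]}$, and put $w(n)=\bar u(\theta_n\omega)-\bar u(\theta_nT_h\omega')$. As in Lemma~\ref{unique}, we can fix $M$ so that the event $E=\{\tau(w(1))\preceq(k,+)\}$ has probability at least $0.9$.

By \eqref{forget}, $w(n)\to0$ in probability. By \eqref{qbound}, the error terms in Lemma~\ref{growth} then satisfy $\frac1n\sum_{j=1}^n|q|_j\to0$ in $L^1$. On $E$, let $i\le k$ be the eventual number of sign changes of $w$. Lemma~\ref{growth}(ii) gives $\|w(n)\|\ge\e^{\chi_in-o(n)}$ in probability. Since $\chi_i>0$ for $i<k$, we must have $i=k$, and the type remains $(k,+)$. By Lemma~\ref{compact}, for every $\delta>0$ we get $\tr w(n)>\e^{-\delta n}$ with probability at least $0.9-o(1)$. This contradicts Lemma~\ref{entropy}.

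Now suppose $k\ge1$ and $\chi_{k-1}\le0$. Obtain $\omega''$ from $\omega$ by resampling the future. By \eqref{interlace} there are $h',h''$ such that
\[
w(n)=\bar u(\theta_nT_{h''}\omega'')-\bar u(\theta_nT_{h'}\omega),\qquad n\le0,
\]
satisfies $w(0)\ne0$ and $\tau(w(0))\succeq(k-1,-)$ with probability at least $0.9$. We work on this event. As before, $w(-n)\to0$ in probability and the error terms are $o(n)$. If $z(w(l+1))\ge i$ for some $l<0$, then Lemma~\ref{growth}(i) gives $\|w(-n)\|\ge\e^{-\chi_in-o(n)}$ in probability. Since $\chi_k<0$, this is impossible for $i=k$. So the type is $(k-1,-)$ at all integer times $n\le0$. Taking $i=k-1$ and using Lemma~\ref{compact}, we get $-\tr w(-n)>\e^{-\delta n}$ with probability at least $0.9-o(1)$, for every $\delta>0$. This contradicts the time-reversed form of Lemma~\ref{entropy}.
\end{proof}

Thus the only equilibrium with a zero exponent is $0$, at the parameters $\mu_k$. The branch born there lies on the set
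\[
\cM_k(\omega)=\{0\}\cup\{u(0):\ u\text{ is an entire solution with }z(u(n))=k\text{ for all integers }n\}.
\]
No cut-off enters this definition. By monotonicity of the type, $\varphi(t,\omega,\cM_k(\omega))=\cM_k(\theta_t\omega)$ almost surely for each $t\ge0$. By Lemma~\ref{critical}, $\cM_k=\{0\}$ for $\mu\le\mu_k$.

\begin{theorem}\label{cm}
There is a random unit vector $\phi_k$, independent of $\mu$ and $F$, that spans the Oseledets space of $K$ for the exponent $-\mu_k$. For $\mu>\mu_k$ the following hold almost surely.
\begin{enumerate}
\item[(i)] The map $\tr$ is a homeomorphism from $\cM_k$ onto $[\tr u_k^-,\tr u_k^+]$. Every point of $\cM_k$ other than $0$ and $u_k^\pm$ lies on a solution that leaves $0$ at the exponential rate $\mu-\mu_k$ and approaches $u_k^+$ or $u_k^-$ in the sense of \eqref{average}.
\item[(ii)] The curve $\cM_k$ is tangent to $\phi_k$ at $0$, that is, $v/\|v\|\to\pm\phi_k$ as $v\to0$ in $\cM_k$ with $\pm\tr v>0$.
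\end{enumerate}
Along every sequence of parameters converging to some $\mu>\mu_k$, the equilibria $u_k^\pm$ converge almost surely to those at $\mu$. Along every sequence decreasing to $\mu_k$, almost surely $\cM_k$ shrinks to $\{0\}$ and $u_k^\pm/\|u_k^\pm\|\to\pm\phi_k$.
\end{theorem}
\begin{proof}
Let $\bar u=u_k^+$. Consider solutions of type $(k,+)$ on time intervals that exhaust $\R$, with convergent parameters. Since the sets $\cB_n$ are compact, a subsequence converges to an entire solution. By the limit rule, this has $z\ge k$ at all integer times, and it has type $(k,+)$ at all of them unless it vanishes at time $0$. In particular $\cM_k$ is compact.

\emph{Step 1: differences.} Let $u,v$ be entire solutions of type $(k,+)$, and let $w=u-v$. Both approach $\bar u$ in the sense of \eqref{average}. By \eqref{qbound} and the Cauchy--Schwarz inequality, the error terms in Lemma~\ref{growth} along $\bar u$ are $o(n)$ as $n\to\infty$. If $w$ eventually had $i<k$ sign changes, it would grow at a rate at least $\chi_i>0$, contradicting \eqref{apriori}. Hence
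\begin{equation}\label{atleast}
z(w(n))\ge k\qquad\text{for all }n .
\end{equation}

Suppose $\|u(n)\|\ge r_n$ for all $n$, and take $v=\bar u$. Then $u(n)\in\cC_n$ for all $n$, with $\cC$ as in the proof of Theorem~\ref{main}. By Lemma~\ref{uniform}, $M^{(n)}\circ\theta_{-n}\to0$ in probability, hence almost surely along a subsequence. Along it, \eqref{atleast} and Lemma~\ref{growth}(i) give $\|w(0)\|\le\e^{\chi_kn+o(n)}\to0$. The same holds at every integer time, so $u=\bar u$. By Lemma~\ref{persist}(iii), every other entire solution of type $(k,+)$ decays backward at the rate $\mu-\mu_k$.

\emph{Step 2: injectivity.} Let $u$ and $v$ both decay backward. Then $\sum_{j<0}|q|_j<\infty$ for the linearization at $0$. If $z(w(l+1))\ge k+1$ for some $l<0$, then Lemma~\ref{growth}(i) gives
\[
\|w(l)\|\le\e^{(\mu-\mu_{k+1})n+o(n)}\|w(-n)\|\le\e^{(\mu_k-\mu_{k+1})n+o(n)}\to0 .
\]
So either $w(0)=0$, or $z(w(-1))=z(w(0))=k$ and then $\tr w(0)\ne0$.

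Next let $u=\bar u$ and let $v$ decay backward. By recurrence, for arbitrarily large $n$ the norm $\|v(-n)\|$ is less than the radius $\delta$ that Lemma~\ref{vd} assigns to $\bar u(-n)$. With \eqref{atleast}, this shows that $w$ has type $(k,+)$ at all integer times. Hence $0<\tr v(0)<\tr\bar u(\omega)$. Together with the analogous facts for the other sign, $\tr$ maps $\cM_k$ injectively into $[\tr u_k^-,\tr u_k^+]$.

\emph{Step 3: surjectivity.} The random variable $\min_{v\in\overline\cU}\|\varphi(2,\omega,v)\|$ is positive by Lemma~\ref{vd}. For small $\eta$, its value at $\theta_{-n}\omega$ therefore exceeds $\eta$ for infinitely many $n$. For such $n$ apply Lemma~\ref{degree} on the time interval $[-n,n]$. A resulting solution with $\eps=1$ satisfies $\|u(j)\|\ge r_j$ for $-n+2\le j\le n$, by Lemma~\ref{persist}(i). By Step 1 these solutions converge to $\bar u$ as $n\to\infty$. Since $\Gamma$ is connected, every number in $(0,\tr\bar u(\omega))$ equals $\tr u(0)$ for some solution from $\Gamma$ once $n$ is large. Passing to the limit gives a point of $\cM_k$ with this boundary value. This proves (i).

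\emph{Step 4: tangency.} Let $u_i$ be entire solutions of type $(k,+)$ with convergent parameters and $u_i(0)\to0$. By \eqref{apriori} and Lemma~\ref{growth}(ii), the ratios $\|u_i(n)\|/\|u_i(0)\|$ are bounded for each $n$. So the nonlinear parts of the potentials tend to $0$. By Lemma~\ref{pot} and the limit rule, a subsequence of $u_i/\|u_i(0)\|$ converges to an entire solution $\phi$ of the linearized equation, of type $(k,+)$. After multiplying by an exponential we may assume that $\phi$ has potential $0$. By Lemma~\ref{growth} it has the exponent $-\mu_k$ in both time directions, so $\phi(0)$ spans the Oseledets space.

Let $\tilde\phi$ be another such solution, and choose $c>0$ so that $w=\phi-c\tilde\phi$ has $\tr w(0)=0$. By Lemma~\ref{growth}(ii), $w$ cannot eventually have fewer than $k$ sign changes, since it would outgrow $\phi$ and $\tilde\phi$. The argument of Step 2 now gives $w(0)=0$. So $\phi_k=\phi(0)$ is unique, which proves (ii).

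\emph{Step 5: dependence on $\mu$.} Let the parameters converge to $\mu>\mu_k$. The bound $r$ is locally uniform in $\mu$, so every limit of the equilibria $u_k^+$ satisfies $\|u(n)\|\ge r_n$ for all $n$. By Step 1 it is $u_k^+$ at the parameter $\mu$. If the parameters decrease to $\mu_k$, every limit of points of $\cM_k$ vanishes by Lemma~\ref{critical}. Step 4 then gives the limiting direction.
\end{proof}

\begin{remark}
We do not prove differentiability of $\cM_k$ away from $0$, or a rate in \eqref{average}. Nonlinear noise coefficients and other boundary conditions are not covered.
\end{remark}

\appendix
\section{Properties of the Green's function}\label{app}

We prove Proposition~\ref{green}. The kernel is given by the chaos expansion
\[
K_{s,t}(x,y)=\sum_{n\ge0}\sigma^n\int_{s<r_1<\dots<r_n<t}\int_{I^n}p_{t-r_n}(x,x_n)\cdots p_{r_1-s}(x_1,y)\prod_i\xi(\mathrm dr_i\,\mathrm dx_i).
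\]
Its law is invariant under reversing time and exchanging $x$ and $y$. We use the standard moment and increment bounds for this series; see \cite{Walsh}, \cite[Sec.~2]{Parekh} for our boundary conditions, and \cite{AJRS} for the four-parameter field on the line. They state that $K$ is locally H\"older continuous on $\{s<t\}\times I^2$ with values in every $L^p(\Omega)$. They also state that $K_{s,t}v(x)$ is so up to $s=t$ when $v$ is a cosine polynomial. Kolmogorov's criterion then gives continuous versions whose suprema on compact sets have all moments. Once $K\ge0$ is known, the operator norms are bounded by $\sup K_{s,t}1$, and (K1) follows by density.

\medskip
\emph{Regularization.} Let $K^\eps$ be obtained by smoothing the noise in space with $p_\eps$. This applies a contraction to each chaos, so $K^\eps\to K$ in every $L^p(\Omega)$, with uniform bounds. For a path $\gamma$ on $[s,t]$ put $g_\gamma(r,x)=1_{[s,t]}(r)p_\eps(\gamma(r),x)$, and let $\cE(g)=\exp(\xi(g)-\frac12\langle g,g\rangle)$. The Feynman--Kac formula reads
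\begin{equation}\label{fk}
K^\eps_{s,t}(x,y)=\int\cE(\sigma g_\gamma)\,\mathbf P(\mathrm d\gamma),
\end{equation}
where $\mathbf P$ is the reflected Brownian bridge measure from $(s,y)$ to $(t,x)$, of total mass $p_{t-s}(x,y)$. In particular $K\ge0$. The shift $T_h$ inserts the smoothed potential $h$ into \eqref{fk}, which gives (K5) as $\eps\to0$. Splitting $g_\gamma$ into $1_{[s,t]}$ and a part of spatial mean zero gives (K6).

\medskip
\emph{Determinants.} We work on the time interval $[0,1]$; other intervals are treated in the same way. It is useful to let paths start and end on the sides of the space-time rectangle. \emph{Sources} are the points $(s,y)$ with $0\le s\le1/3$ such that $s=0$ or $y\in\{0,1\}$. We order them by going down the left side, along the bottom, and up the right side. \emph{Sinks} are the points $(t,x)$ with $2/3\le t\le1$ such that $t=1$ or $x\in\{0,1\}$. We order them by going up the left side, along the top, and down the right side.

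For increasing $m$-tuples $\ba$ of sinks and $\bb$ of sources put $D(\ba,\bb)=\det[K_{s_j,t_i}(x_i,y_j)]$, and define $D^\eps$ likewise. We apply the Karlin--McGregor argument \cite{KM}, as in \cite{OW}. Exchanging two paths after their first meeting preserves the path measure, $\sum_ig_{\gamma_i}$ and $\sum_i\langle g_{\gamma_i},g_{\gamma_i}\rangle$. Paths with disjoint graphs must join sources to sinks in order. Hence
\begin{equation}\label{km}
D^\eps(\ba,\bb)=\int_{\text{disjoint}}\cE\Big(\sigma\sum_ig_{\gamma_i}\Big)\exp\Big(\sigma^2\sum_{i<j}\langle g_{\gamma_i},g_{\gamma_j}\rangle\Big)\prod_i\mathbf P(\mathrm d\gamma_i).
\end{equation}
Thus $D\ge0$. The mass $D^0$ of the disjoint configurations is the corresponding heat kernel determinant. It is positive, because bridge measures charge every uniform neighborhood of a path.

On disjoint paths, the second factor in \eqref{km} tends to $1$ as $\eps\to0$. The integral of its square is at most the mean of a product of $m$ kernels $K^\eps$ with coupling $\sqrt2\sigma$, so it is bounded in $\eps$. Hence $\E D=D^0$, which proves (K3).

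\medskip
\emph{Negative moments.} For one path these are known \cite{MN,MF}. For determinants we use Borell's reverse hypercontractivity \cite{Borell}. It states that if $U_t$ is the Ornstein--Uhlenbeck semigroup, $G\ge0$, $p>0$ and $\e^{2t}\ge2(1+p)$, then
\[
\big(\E(U_tG)^{-p}\big)^{-1/p}\ge\big(\E G^{1/2}\big)^2 .
\]
Let $\tilde D_\sigma$ be \eqref{km} without the second factor, which is at least $1$. Then $D^\eps\ge\tilde D_\sigma=U_tG$ with $G=\tilde D_{\sigma\e^t}$. We have $\E G=D^0$. Also $\E G^2$ is bounded in $\eps$, since $G$ is at most a product of $m$ kernels. H\"older's inequality gives $(\E G^{1/2})^2\ge(\E G)^3/\E G^2\ge c$. By Fatou's lemma, each $D(\ba,\bb)$ has all negative moments.

The same argument bounds the negative moments of $Z(t,x)$ uniformly on $[0,2]\times I$. Then $1/Z$ is H\"older continuous with values in every $L^p(\Omega)$, and Kolmogorov's criterion gives (K2).

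\medskip
\emph{The two-sided bound.} Almost surely all minors with rational coordinates are positive. Let $\ba\le\ba'$ and $\bb\le\bb'$ componentwise. We can pass from $\ba$ to $\ba'$, and from $\bb$ to $\bb'$, by increasing one entry at a time, starting with the last. Applying \eqref{sylv} to each pair of steps gives
\[
D(\ba,\bb)D(\ba',\bb')\ge D(\ba,\bb')D(\ba',\bb).
\]
Fix rational tuples $\ba^-,\bb^-$ on the left side and $\ba^+,\bb^+$ on the right side, all at times in $(0,1)$. Every $\bx\in\Delta_m$ on the top lies between $\ba^-$ and $\ba^+$. Every $\by\in\Delta_m$ on the bottom lies between $\bb^-$ and $\bb^+$. Put $\tilde\alpha(\bx)=D(\bx,\bb^-)$ and $\tilde\beta(\by)=D(\ba^-,\by)$. The ratio $K^{[m]}_{0,1}(\bx,\by)/(\tilde\alpha(\bx)\tilde\beta(\by))$ is increasing in both arguments, so
\begin{equation}\label{harnack}
\frac{\tilde\alpha(\bx)\tilde\beta(\by)}{D(\ba^-,\bb^-)}\le K^{[m]}_{0,1}(\bx,\by)\le\frac{D(\ba^+,\bb^+)}{D(\ba^+,\bb^-)D(\ba^-,\bb^+)}\,\tilde\alpha(\bx)\tilde\beta(\by).
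\end{equation}
By continuity this holds for all $\bx,\by$. The two constants have all positive and negative moments.

We check that $\tilde\alpha>0$ everywhere. For rational $t<1$ close to $1$, the Cauchy--Binet formula writes $\tilde\alpha(\bx)$ as the integral of $K^{[m]}_{t,1}(\bx,\cdot)$ against a continuous nonnegative function. That function is a minor with sinks at time $t$, so it is positive at rational points. If $\tilde\alpha(\bx)=0$, then $K^{[m]}_{t,1}(\bx,\cdot)$ vanishes identically. Hence $\det[K_{t,1}v_j(x_i)]=0$ for the monomials $v_j(x)=x^{j-1}$. Letting $t\uparrow1$ and using (K1), the Vandermonde determinant of $\bx$ vanishes, which is false. By time reversal, $\tilde\beta>0$ as well.

Put $\alpha=\tilde\alpha/\|\tilde\alpha\|$ and $\beta=\tilde\beta/\|\tilde\beta\|$. The norms $\|\tilde\alpha\|,\|\tilde\beta\|$ have all positive and negative moments. So \eqref{harnack} gives the two-sided bound in (K4) with an $\cF_0^1$-measurable constant $N'$ such that $\e^{N'}$ has all moments. Finally, for a fixed $\bx\in\Delta_m$,
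\[
K^{[m]}_{0,2}(\bx,\bx)\le\e^{N_0'+N_1'}\langle\beta_1,\alpha_0\rangle,
\]
and the left side has all negative moments. Enlarging $N'$ accordingly proves (K4). \qed

\end{document}
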